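# A short proof of the linear lower bound for the conformal dimension of random groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frost proved that the boundary of a random group at any density $d<1/2$ has conformal dimension at least linear in the relator length. We give a short proof, with an explicit constant that does not degenerate as $d\to1/2$. We replace the undistorted round tree by a single random disc, which need not be embedded or quasiconvex. It is enough that each vertex of the disc is unlikely to equal any given group element.

## 1. Introduction

Fix $m\ge2$ and $0<d<1/2$, and put $q=2m-1$ and $N=\lfloor q^{dl}\rfloor$. A *random group at density $d$* is
$$G=\langle S\mid r_1,\dots,r_N\rangle,$$
where $|S|=m$ and the $r_i$ are independent uniform cyclically reduced words of length $l$. An event holds *with overwhelming probability* (w.o.p.) if its probability tends to $1$ as $l\to\infty$.

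The *conformal dimension* $\operatorname{Confdim}(\partial G)$ of a hyperbolic group is the infimum of the Hausdorff dimensions of the metrics $\rho$ on $\partial G$ that are quasisymmetric to a visual metric $\sigma$. Quasisymmetry means that, for some homeomorphism $\eta$ of $[0,\infty)$,
$$\sigma(x,y)\le t\,\sigma(x,z)\quad\Longrightarrow\quad \rho(x,y)\le\eta(t)\,\rho(x,z).$$

### Known results

Mackay [M1, M2] proved that w.o.p. the conformal dimension is comparable to $dl\log q/|\log d|$ when $d<1/8$. He also gave a linear upper bound for all $d<1/2$. Frost [F, Theorem 1.2] proved a linear lower bound for $1/8\le d<1/2$. Together these give [F, Theorem 1.1]: for a universal $C$, w.o.p.
$$\frac{d(1-2d)^5\,l}{C\,|\log(d(1/2-d))|}\ \le\ \frac{\operatorname{Confdim}(\partial G)}{\log q}\ \le\ \frac{C\,d\,l}{(1-2d)\,|\log d|}.\tag{1}$$

Using fixed point properties, Oppenheim obtained a lower bound of order $(d-1/3)\,l\log q$ for $d>1/3$ and $l$ divisible by $3$ [Op1]. For $d>1/4$ he obtained one of order $\sqrt{l/\log l}$ [Op2]. To my knowledge, Frost's is the only previous proof of a linear lower bound covering all densities; see the account in [Op2, §1.3].

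### What is new

**Theorem 1.** *For all $m\ge2$ and $0<d<1/2$, w.o.p. $G$ is infinite hyperbolic and*
$$\frac{\operatorname{Confdim}(\partial G)}{\log(2m-1)}\ \ge\ \frac{d\,l}{12\log(12/d)}\ \ge\ \frac{d\,l}{60\,|\log d|}.$$

This contains the lower bound in (1), with $C=60$. For $d\ge1/8$ the right side is at least $l/1000$, which contains Frost's bound $(1-2d)^5l/(C|\log(1/2-d)|)$. It also gives, for all $l$, the uniform lower bound stated in [F, Corollary 1.3] as a combination of the work of Mackay, Frost and Oppenheim. As in [F], it follows that random groups pass through infinitely many quasi-isometry classes at every density. The upper bound in (1) is Mackay's [M2, Theorem 1.3]. Like Frost, we do not reprove it.

The main contribution is the proof. Frost starts from Mackay's small cancellation construction of a round tree, thins it, and counts the words read along its geodesics. He then shows that it remains quasi-isometrically embedded at high density, and applies Mackay's round tree theorem. We need none of these steps. Two observations replace them.

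1. A random disc whose vertices have spread-out distributions already bounds the conformal dimension (Proposition 2).
2. The required spreading follows from a norm bound for prefixes of relators (Proposition 3). At high density this comes from counting all trivial words. It passes to low density because the relators are exchangeable.

### What is quoted

Apart from van Kampen's lemma and three textbook facts listed in Section 3, we use only the basic theorem of Gromov and Ollivier, which [F] also uses.

**Theorem GO** ([G, §9.B], [O2]; see [O3, §I.3.a]). *For $d<1/2$ there is $C_0$ such that w.o.p. the following hold. The group $G$ is infinite. Every reduced van Kampen diagram with $F$ faces has boundary length at least $(1/2-d)\,lF$. Geodesic triangles in the Cayley graph are $\delta$-slim for some integer $\delta\le C_0l$.*

Ollivier uses reduced relators, but the version above follows from his. Indeed, a sample of reduced words at a slightly larger density w.o.p. contains $N$ cyclically reduced ones. The isoperimetric inequality passes to subpresentations, and the bound on $\delta$ is deduced from it.

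**Notation.** We write $\operatorname{dist}$ for the word metric, $|g|=\operatorname{dist}(1,g)$, and $[N]=\{1,\dots,N\}$. For a finitely supported function $f$ on $G$, let $\|f\|_{\rm op}$ be the norm of $\phi\mapsto f*\phi$ on $\ell^2(G)$. We always take $l$ large in terms of the other constants, and we use three elementary counts.

- There are at most $2q^t$ reduced words of length at most $t$.
- There are at least $q^l/2$ cyclically reduced words of length $l$.
- There are at least $q^{t-3}$ reduced words of length $t\ge3$ with prescribed first and last letters.

## 2. Proof of Theorem 1

We deduce the theorem from two propositions, proved in Sections 3 and 4.

**Proposition 2.** *Let $G$ be any hyperbolic group, $H\ge2$ an integer, $V>H$ and $L>0$. Suppose there are random elements $x_{n,i}\in G$, for $n\ge0$ and $0\le i\le H^n$, with $x_{0,0}=1$, such that:*

- (a) *$\operatorname{dist}(x_{n,i},x_{n,i+1})\le L$ and $\operatorname{dist}(x_{n,i},x_{n+1,Hi})\le L$;*
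- (b) *$\mathbb P(x_{n,i}=g)\le V^{-n}$ for all $n$, $i$ and $g\in G$;*
- (c) *the sequence $(x_{n,0})_n$ is independent of the sequence $(x_{n,H^n})_n$.*

*Then $\operatorname{Confdim}(\partial G)\ge\log V/\log H$.*

For the random group, put $k=\lceil0.45\,dl\rceil$ and
$$f_j(g)=\#\{i\in[N]:\text{ the prefix of $r_i$ of length $j$ represents } g\}.$$

**Proposition 3.** *W.o.p., $\|f_j\|_{\rm op}\le N^{0.81}$ for all $j$ with $k\le j\le l-k$.*

The construction below is modelled on one sheet of a round tree of Gromov [G, §7.C₃] and Mackay [M1, M2]. Prescribing end letters to prevent cancellation is a device also used in [KK].

**Tiles.** Let $a,b$ be two distinct generators and let $H=\lceil11/d\rceil\le12/d$. Call a reduced word

- *vertical* if it has length $k$ and begins and ends with $b$;
- *horizontal* if its length lies in $[3,l/H]$ and it begins and ends with $a$.

Let $U$ be the set of vertical words, so $|U|\ge q^{k-3}$. For $u,v\in U$ and $s$ horizontal, a *tile* for $(u,s,v)$ is a word of length $l$ of the form
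$$u\,s_1\cdots s_H\,v^{-1}s^{-1},\qquad s_1,\dots,s_H\text{ horizontal}.$$
Every tile is cyclically reduced.

W.o.p. every triple $(u,s,v)$ has a tile among the relators. To see this, let $\lambda$ be the length of $u^{-1}sv$, so that
$$2k\le\lambda\le(0.9+1/11)\,dl+2.$$
Then $3H\le l-\lambda\le H\lfloor l/H\rfloor$, so $l-\lambda$ is a sum of $H$ integers in $[3,l/H]$. The triple therefore has at least $q^{l-\lambda-3H}$ tiles, and each relator is one of them with probability at least $q^{-0.995dl}$. The probability that some triple is missed is at most $2q^l\exp(-Nq^{-0.995dl})$, which tends to $0$.

Now fix a presentation that has this property and satisfies the conclusions of Theorem GO and Proposition 3. For each triple, fix a relator that is a tile for it, together with its words $s_1,\dots,s_H$.

**The random disc.** Let $u_{n,i}$, for $n\ge0$ and $0\le i\le H^n$, be independent uniform elements of $U$. These are now the only source of randomness.

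Level $n$ of the disc consists of points $x_{n,0},\dots,x_{n,H^n}$, each joined to the next by a specified horizontal word. Level $0$ is $x_{0,0}=1$ and $x_{0,1}=a^3$, joined by $a^3$.

Suppose $x_{n,i}$ is joined to $x_{n,i+1}$ by $s$. Put $u=u_{n,i}$ and $v=u_{n,i+1}$, take the chosen tile for $(u,s,v)$, and set
$$x_{n+1,Hi+t}=x_{n,i}\,u\,s_1\cdots s_t\qquad(0\le t\le H).\tag{2}$$
These points are joined by $s_1,\dots,s_H$. Since $us_1\cdots s_H=sv$ in $G$, the last of them is $x_{n,i+1}u_{n,i+1}$. So the definitions for $i$ and $i+1$ agree.

Condition (a) holds with $L=l$. Condition (c) holds because $x_{n+1,0}=x_{n,0}u_{n,0}$ and $x_{n+1,H^{n+1}}=x_{n,H^n}u_{n,H^n}$.

For (b), put $f=|U|^{-2}\sum_{j=k}^{l-k}f_j$ and $V=q^{dl/12}$. By Proposition 3,
$$\|f\|_{\rm op}\le l\,q^{6-2k}N^{0.81}\le l\,q^{6-0.09dl}\le V^{-1}.$$
Condition on levels $0,\dots,n$. In (2), the word $s$ is then fixed and $(u,v)$ is uniform on $U^2$. Different pairs $(u,v)$ give different relators, and $us_1\cdots s_t$ is a prefix of the relator, of length between $k$ and $l-k$. So this word represents a given $g\in G$ with conditional probability at most $f(g)$. By induction on $n$,
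$$\mathbb P(x_{n,i}=g)\le f^{*n}(g)\le\|f\|_{\rm op}^n\le V^{-n}.$$

Since $V>H$ for large $l$, Proposition 2 gives
$$\operatorname{Confdim}(\partial G)\ge\frac{\log V}{\log H}\ge\frac{dl\log q}{12\log(12/d)}.$$
Finally, $12/d\le d^{-5}$ because $d<1/2$. This proves Theorem 1. ∎

## 3. Proof of Proposition 2

Let $(x|y)$ be the Gromov product based at $1$, extended to $G\cup\partial G$ as the supremum of lower limits along sequences. We use the following standard facts.

- **(H1)** There are $\theta\in(0,1)$ and a metric $\sigma$ on the compact space $G\cup\partial G$ with $C^{-1}\theta^{(x|y)}\le\sigma(x,y)\le\theta^{(x|y)}$ for $x\ne y$. It restricts to a visual metric on $\partial G$. This is the usual chain construction; see [GH, Ch. 7] and [Vä, §5].
- **(H2)** For $g,y\in G$, the distance from $g$ to a geodesic $[1,y]$ is at most $|g|-(g|y)+C$ [GH, Ch. 2].
- **(H3)** A path of length $\Lambda$ passes within $C\log(\Lambda+2)$ of every point of a geodesic with the same endpoints [BH, III.H.1.6].

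Fix $p$ with $1<p<\log V/\log H$, and let $p'=p/(p-1)$. It suffices to show that every metric quasisymmetric to $\sigma$ on $\partial G$ has Hausdorff dimension at least $p$.

**Step 1: the disc converges to a curve.** Choose $c>0$ so that, for all $n$, the ball of radius $cn$ has at most $(V/H)^{n/2}$ elements. By (b), level $n$ meets this ball with probability at most $2(H/V)^{n/2}$. By the Borel–Cantelli lemma, the increasing events
$$\Omega_A=\{|x_{n,i}|\ge cn-A\text{ for all }n,i\},\qquad A\in\mathbb N,$$
have a union of probability $1$. From now on, $C$ denotes non-random constants that may depend on $A$ and on the data of the proposition.

For $t\in[0,1]$ put $\gamma_n(t)=x_{n,\lfloor tH^n\rfloor}$. By (a),
$$\operatorname{dist}(\gamma_n(t),\gamma_{n+1}(t))\le HL,\qquad \operatorname{dist}(\gamma_n(t),\gamma_n(t'))\le L\ \text{ if }|t-t'|\le H^{-n}.$$
Since $(x|y)\ge|x|-\operatorname{dist}(x,y)$, on $\Omega_A$ both pairs of points are at $\sigma$-distance at most $C\theta^{cn}$. So $\gamma_n$ converges to a continuous curve $\gamma:[0,1]\to\partial G$, and on $\Omega_A$
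$$\sigma(\gamma_n(t),\gamma(t))\le C\theta^{cn}.\tag{3}$$

**Step 2: the curve rarely meets a given shadow.** For $g\in G$ put
$$\operatorname{Sh}(g)=\{\xi\in\partial G:\sigma(g,\xi)\le2\theta^{|g|}\},\qquad \pi_A(g)=\mathbb P\big(\Omega_A\text{ holds and }\gamma\text{ meets }\operatorname{Sh}(g)\big).$$
We claim that $\pi_A\in\ell^{p'}(G)$.

Suppose $\Omega_A$ holds and $\gamma(t)\in\operatorname{Sh}(g)$. By (3), there is $n_1\le C(|g|+1)$ such that $y=\gamma_{n_1}(t)$ satisfies $\sigma(g,y)\le3\theta^{|g|}$. By (H1) and (H2), $g$ is within $C$ of $[1,y]$.

Apply (H3) to the broken geodesic through $\gamma_0(t),\dots,\gamma_{n_1}(t)$, preceded by a geodesic from $1$. Its length is at most $C(|g|+1)$, so some $x_{n,i}$ lies within $C\log(|g|+2)$ of $g$. Since $|x_{n,i}|\le C(n+1)$, this forces $|g|\le C(n+1)$. Hence
$$\operatorname{dist}(g,x_{n,i})\le C\log(n+2).$$
It follows that
$$\pi_A(g)\le\sum_{n\ge0}\ \sum_{i=0}^{H^n}\ \sum_{|h|\le C\log(n+2)}\mathbb P(x_{n,i}=gh).$$
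Each function $g\mapsto\mathbb P(x_{n,i}=gh)$ has sum $1$ and maximum at most $V^{-n}$. Its $\ell^{p'}$-norm is therefore at most $V^{-n/p}$. The innermost sum has at most $(n+2)^C$ terms. Since $H<V^{1/p}$,
$$\|\pi_A\|_{p'}\le\sum_{n\ge0}2H^n(n+2)^CV^{-n/p}<\infty.$$

**Step 3: the endpoints differ.** If $g$ lies on a geodesic ray from $1$ to $\xi\in\partial G$, then $\sigma(g,\xi)\le\theta^{|g|}$, so $\xi\in\operatorname{Sh}(g)$. By Step 2, $\pi_A(g)\to0$ along the ray, for every $A$. Hence $\mathbb P(\gamma(0)=\xi)=0$ for every $\xi$. By (c), $\gamma(0)$ and $\gamma(1)$ are independent. So $\gamma(0)\ne\gamma(1)$ almost surely.

**Step 4: Pansu's length–area argument** (compare [P] and [MT, §4.1]). Let $\rho$ be $\eta$-quasisymmetric to $\sigma$ on $\partial G$, and put $K=2\eta(4/\theta)$. We first show that every $E\subset\partial G$ with at least two points lies in a shadow with
$$\operatorname{diam}_\rho\operatorname{Sh}(g)\le K\operatorname{diam}_\rho E.$$
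Choose an integer $t\ge0$ and points $\xi,\zeta\in E$ with
$$\theta^{t+1}<\sigma(\xi,\zeta)\le\operatorname{diam}_\sigma E\le\theta^t.$$
Let $g$ be the point with $|g|=t$ on a ray from $1$ to $\xi$. Then $E\subset\operatorname{Sh}(g)$. Every $\xi'\in\operatorname{Sh}(g)$ has $\sigma(\xi,\xi')\le(4/\theta)\sigma(\xi,\zeta)$, so $\rho(\xi,\xi')\le\eta(4/\theta)\rho(\xi,\zeta)$, as required.

Now let $(E_j)$ be any countable cover of $\partial G$. Let $F$ be the set of elements $g$ obtained in this way from the $E_j$ that have at least two points. Their shadows cover all but countably many points of $\partial G$.

The function $\rho(\gamma(0),\cdot)$ is $1$-Lipschitz, and on $\gamma$ it takes every value in $[0,\rho(\gamma(0),\gamma(1))]$. Hence $\rho(\gamma(0),\gamma(1))$ is at most the sum of $\operatorname{diam}_\rho\operatorname{Sh}(g)$ over those $g\in F$ whose shadow meets $\gamma$.

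Fix $A$ with $\mathbb P(\Omega_A)>0$. By Step 3 and Hölder's inequality,
$$0<\mathbb E\big[1_{\Omega_A}\,\rho(\gamma(0),\gamma(1))\big]\le\sum_{g\in F}\pi_A(g)\operatorname{diam}_\rho\operatorname{Sh}(g)\le K\|\pi_A\|_{p'}\Big(\sum_j(\operatorname{diam}_\rho E_j)^p\Big)^{1/p}.$$
So the last sum has a positive lower bound independent of the cover. Thus $(\partial G,\rho)$ has Hausdorff dimension at least $p$. ∎

## 4. Proof of Proposition 3

We use the moment method. It needs two known lemmas, which we prove in the form required.

### 4.1 There are few trivial words

The first lemma is the count behind Ollivier's cogrowth theorem [O1, §3], and we follow his argument.

**Lemma 4.** *Fix $m$, $d<1/2$ and $n\ge1$. There is $C$ such that w.o.p. the following holds for all $1\le j\le l$. At most $l^Cq^{nj/2}$ tuples $(w_1,\dots,w_n)$ of reduced words of length $j$ satisfy $w_1\cdots w_n=1$ in $G$.*

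*Proof.* For each such tuple, choose a reduced van Kampen diagram with boundary word $w_1\cdots w_n$. Edges lying on no face are allowed. By Theorem GO, w.o.p. all these diagrams have at most $K=n/(1/2-d)$ faces.

Number the relators used in a diagram as *types* $1,\dots,T$, so that the numbers of faces of each type satisfy $\nu_1\ge\dots\ge\nu_T\ge1$. The *shape* of the diagram consists of:

- the unlabelled planar complex;
- the start and direction of the boundary word;
- for each face, its type and the start and direction of its relator.

The $1$-skeleton has first Betti number at most $K$ and at most $(K+n)l$ edges. It has at most $n$ vertices of degree one, because the $w_i$ are reduced and the relators are cyclically reduced. So it is a subdivision of one of boundedly many plane graphs, and the number of possible shapes is bounded by a polynomial in $l$.

Fix a shape. Each side of an edge that borders a face has a *slot* in $[T]\times[l]$, recording the type of the face and the position in its relator. Order slots lexicographically. If an edge has two slots, they are distinct, since the diagram is reduced. Call the later one *forced*: its letter is determined by the letter in the earlier one. Let $\kappa_t$ be the number of forced slots of type $t$, and put
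$$\Delta_t=\sum_{i\le t}(l/2-\kappa_i).$$

Let $X_t$ count the $t$-tuples of distinct indices in $[N]$ whose relators, used as types $1,\dots,t$, agree along all edges between faces of these types. Given the earlier types, at most $2q^{l-\kappa_t}$ reduced words can serve as type $t$. Hence
$$\mathbb E X_t\le N^t4^tq^{-\kappa_1-\dots-\kappa_t}\le\big(4q^{(d-1/2)l}\big)^tq^{\Delta_t}.$$
By Markov's inequality and a union bound, w.o.p. $X_t\le q^{\Delta_t}$ for all shapes and all $t$. (Here $X_0=1$ and $\Delta_0=0$.) For a shape that actually occurs, every $X_t$ is at least $1$, so every $\Delta_t\ge0$.

Let $e_i$ be the number of edges with exactly $i$ slots. Then
$$nj=2e_0+e_1,\qquad l\sum_t\nu_t=e_1+2e_2,\qquad e_2\le\sum_t\nu_t\kappa_t.$$
With $\nu_{T+1}=0$, summation by parts gives
$$\frac{nj}2-e_0\ \ge\ \sum_t\nu_t\Big(\frac l2-\kappa_t\Big)=\sum_t(\nu_t-\nu_{t+1})\Delta_t\ \ge\ \Delta_T.$$
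The faces can be labelled in at most $X_T\le q^{\Delta_T}$ ways. Label the remaining $e_0$ edges in the order in which the boundary meets them. Each has at most $q$ possible labels, or $q+1\le 2q$ at the start of some $w_i$. So each shape accounts for at most $2^nq^{\Delta_T+e_0}\le2^nq^{nj/2}$ tuples. ∎

### 4.2 Rapid decay

The second lemma is the rapid decay inequality of Haagerup, Jolissaint and de la Harpe (see [dH]), with an explicit constant. The proof is the standard centroid argument; see [S].

**Lemma 5.** *Suppose geodesic triangles in the Cayley graph of $G$ are $\delta$-slim, where $\delta$ is an integer. If $h\ge0$ is supported in the ball of integer radius $R$, then*
$$\|h\|_{\rm op}^2\le B^3\|h\|_2^2,\qquad\text{where } B=4(R+\delta+1)q^\delta.$$

*Proof.* Fix a geodesic $[1,x]$ for every $x\in G$. Let $D(x)$ be the set of elements that are within $\delta$ of $[1,x]$ and within $R$ of one of its endpoints. Then $|D(x)|\le B$. For $\phi\ge0$ in $\ell^2(G)$, define
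$$\hat\phi(\alpha,\beta)=\begin{cases}\phi(\alpha\beta^{-1})&\text{if }\alpha\in D(\alpha\beta^{-1}),\\0&\text{otherwise.}\end{cases}$$
Then $\|\hat\phi\|_2^2\le B\|\phi\|_2^2$.

Suppose $xyz=1$ and $|x|\le R$. In the triangle with sides $[1,x]$, $x[1,y]$ and $xy[1,z]$, some point of the first side is within $\delta$ of both other sides, by slimness and connectedness. Since $\delta$ is an integer, a nearest vertex $\alpha\in G$ has the same property.

Put $\beta=x^{-1}\alpha$ and $\omega=z\alpha$. Then $\alpha\in D(x)$, $\beta\in D(y)$ and $\omega\in D(z)$. Also $x=\alpha\beta^{-1}$, $y=\beta\omega^{-1}$ and $z=\omega\alpha^{-1}$. So for $\phi,\psi\ge0$, the Cauchy–Schwarz inequality gives
$$\sum_{xyz=1}h(x)\phi(y)\psi(z)\le\sum_{\alpha,\beta,\omega}\hat h(\alpha,\beta)\hat\phi(\beta,\omega)\hat\psi(\omega,\alpha)\le\|\hat h\|_2\|\hat\phi\|_2\|\hat\psi\|_2\le B^{3/2}\|h\|_2\|\phi\|_2\|\psi\|_2.$$
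The left side is $\sum_z(h*\phi)(z^{-1})\psi(z)$, so the lemma follows. ∎

### 4.3 From high density to low density

In $G$, the prefix of $r_i$ of length $j$ equals the prefix of $r_i^{-1}$ of length $l-j$. Inverting all the relators changes neither their distribution nor the group. So it suffices to prove Proposition 3 for $k\le j\le l/2$.

Fix a multiple $n$ of $4$ with $n>400C_0/d$. Let $d'=\max(d,1/3)$. Add independent relators to $r_1,\dots,r_N$ until there are $\lfloor q^{d'l}\rfloor$ in all. They define a random group $G'$ at density $d'$, which is a quotient of $G$.

Given $j$, put $M=\max(N,\lfloor q^{2j/3}\rfloor)$. Since $0.45\,dl\le j\le l/2$,
$$M\le\lfloor q^{d'l}\rfloor\qquad\text{and}\qquad M^{0.45}\le q^j\le(2M)^{3/2}.\tag{4}$$
Let $w_i$ be the prefix of $r_i$ of length $j$. Call $(i_1,\dots,i_n)\in[M]^n$ *null* if
$$w_{i_1}w_{i_2}^{-1}\cdots w_{i_{n-1}}w_{i_n}^{-1}=1\quad\text{in }G'.$$

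**Null tuples in $[M]^n$.** Put $\mu=l(1+Mq^{-j})$. Let $\mathcal E_j$ be the event that $G'$ satisfies the conclusion of Lemma 4 and no word occurs more than $\mu$ times among $w_1,\dots,w_M$.

Each $w_i$ equals a given word with probability at most $2q^{-j}$. With $t=\lceil\mu\rceil$, the second condition therefore fails with probability at most
$$2q^j\binom Mt(2q^{-j})^t\le2q^l(2e/l)^l.$$
So w.o.p. all the events $\mathcal E_j$ hold. On $\mathcal E_j$, by (4), the number of null tuples is at most
$$\mu^n\,l^Cq^{nj/2}=l^{C+n}\big(q^{j/2}+Mq^{-j/2}\big)^n\le l^{C+n}\big(3M^{0.775}\big)^n\le M^{0.8n}.\tag{5}$$
The last step uses that $M\ge N$ is exponentially large in $l$.

**Null tuples in $[N]^n$.** Let $Z_j$ be their number. Permuting $r_1,\dots,r_M$ preserves their joint distribution, the group $G'$ and the event $\mathcal E_j$. So in computing $\mathbb E[1_{\mathcal E_j}Z_j]$, we may replace $[N]$ by an independent uniform $N$-element subset of $[M]$.

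A tuple with at least $0.8n$ distinct entries has all its entries in this subset with probability at most $(N/M)^{0.8n}$. The subset gives at most $n^nN^{0.8n}$ tuples with fewer distinct entries. By (5),
$$\mathbb E[1_{\mathcal E_j}Z_j]\le(N/M)^{0.8n}M^{0.8n}+n^nN^{0.8n}=(1+n^n)N^{0.8n}.$$
By Markov's inequality and a union bound over $j$, w.o.p. $Z_j\le l^2N^{0.8n}$ for all $k\le j\le l/2$.

**The norm.** On $G$, put $\check f_j(g)=f_j(g^{-1})$ and $h=(f_j*\check f_j)^{*n/4}$. Convolution by $\check f_j$ is adjoint to convolution by $f_j$, so $\|h\|_{\rm op}^2=\|f_j\|_{\rm op}^n$. The function $h$ is symmetric and is supported in the ball of radius $nl$. A word trivial in $G$ is trivial in $G'$, so
$$\|h\|_2^2=(h*h)(1)\le Z_j.$$
Lemma 5, with $\delta\le C_0l$ from Theorem GO, now gives w.o.p.
$$\|f_j\|_{\rm op}^n\le\big(4(nl+\delta+1)q^\delta\big)^3\,l^2N^{0.8n}\le q^{4C_0l}N^{0.8n}\le N^{0.81n}$$
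for all $k\le j\le l/2$. The last inequality holds by the choice of $n$. This proves Proposition 3 and completes the proof of Theorem 1. ∎
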